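\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bR}{\mathbb R}
\newcommand{\Usc}{\mathscr U}
\newcommand{\uF}{\underline F}
\newcommand{\uFF}{\underline{\mathfrak F}}
\newcommand{\Vc}{\overline{V_+}}

\begin{document}

\begin{center}
{\Large\bf Touching double cones and the equivalence of\\[5pt]
local and global intertwiners for preserved charges}
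\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip\noindent
{\small {\bf Abstract.}
D'Antoni, Morsella and Verch proved that local and global intertwiners between DHR endomorphisms coincide if the local field algebras are factors and every charge is preserved in some short-distance scaling limit. We give a short proof of this theorem which does not pass through the scaling limit theory. The fields carrying a preserved charge in a double cone $O$ are shown to lie in the von Neumann algebra generated by the observables in $O$ and the fields in any double cone touching $O$. The theorem then follows from locality.}

\section{Introduction}

In algebraic quantum field theory, strictly localizable charges are described by endomorphisms of the observable algebra, and their composition rules are encoded in the intertwiners between these endomorphisms. An intertwining relation involves observables in all of spacetime. If it is enough to test it in one bounded region containing the charges, one says that local and global intertwiners are equivalent.

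Roberts \cite{Rob} established this equivalence for dilation invariant theories whose local field algebras are factors. Versions for conformal nets on the circle and for wedge regions were obtained by modular theory in \cite{GL,GLRV}. D'Antoni, Morsella and Verch \cite[Cor.~6.2]{DMV} (see also \cite{DV}) replaced dilation invariance by a far weaker assumption, formulated with the scaling algebras of \cite{BV}: each charge is to be preserved in some scaling limit. Their theorem covers, for instance, multiplets of free scalar fields of arbitrary masses \cite{DM}. It is the theorem we prove here.

The proof in \cite{DMV} has two stages. The first, Lemma~6.1 there, uses the Reeh--Schlieder property of the scaling limit theory to construct operators dual to a smeared charge multiplet. After the errors due to smearing have been controlled, one arrives at an identity between vacuum expectation values. The second stage quotes results of \cite{Rob,DR72} which convert this identity into a statement on relative commutants, and then on intertwiners.

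We replace both stages by one weak limit of operators. Let $\psi_j$ be a charge multiplet in a double cone $O$, and let $\psi_j(\lambda)$ be multiplets of the same charge shrinking inside $O$ to a boundary point. Let $F(\lambda)$ be a translate of $\psi_1(\lambda)$ lying on the other side of that point. The product
\[
 \Big(\sum_j\psi_j\psi_j(\lambda)^*\Big)F(\lambda)
 =\sum_j\psi_j\,\big(\psi_j(\lambda)^*F(\lambda)\big)
\]
is, by its left-hand form, an observable in $O$ times a field outside $O$. By its right-hand form, its weak limit points are linear combinations of the $\psi_j$. Preservance of the charge serves only to make one of these combinations non-zero, and this is a question about a scalar two-point function.

Two ideas in this argument are taken from \cite{DMV}, where Roberts' method \cite{Rob} is followed: shrinking multiplets to a boundary point while pairing them with operators outside, and using that two multiplets differ by an observable. The inclusion we obtain is akin to Xu's strong additivity of a conformal net relative to a fixed point subnet \cite{Xu}. Xu's proof uses dilations and takes triviality of the relative commutant as an input, whereas here the relative commutant is computed from the inclusion.

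The plan is the following. Sec.~2 lists the assumptions and two classical consequences of the spectrum condition. In Sec.~3 we recall the preservance criterion and derive the property of two-point functions that we need. Sec.~4 contains the theorem and its proof. Appendix~A proves the second of the two classical facts. Appendix~B, which is independent of the theorem, treats the companion result of \cite{DMV} on conjugates of strictly localizable charges. No lemma of \cite{DMV} or \cite{Rob} is used.

\section{Field Systems, Multiplets and Intertwiners}

{\it Notation.} Spacetime is Minkowski space $\bR^n$, $n\ge2$, with open forward lightcone $V_+$. We write $\cK$ for the set of double cones $(a+V_+)\cap(b-V_+)$, $b-a\in V_+$. These sets are open, bounded and convex. The causal complement of $O$ is $O'$.

\medskip
Throughout we are given a quantum field system with gauge symmetry in the sense of \cite[Def.~4.1]{DMV}. This is the field system of \cite{DR90} for the translation covariant DHR sectors with finite statistics, which we call \emph{charges}. We identify the observables with their images in the field algebra. The following parts of the definition will be used.

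\begin{description}
\item[\small(F1)] $\{\cF(O)\}_{O\in\cK}$ is an isotonous family of von Neumann algebras acting irreducibly on a Hilbert space $\cH$.

\item[\small(F2)] There is a strongly continuous unitary representation $\Usc(x)=\int e^{ipx}dE(p)$ of $\bR^n$, with $E$ supported in $\Vc$, such that $\alpha_x={\rm Ad}\,\Usc(x)$ maps $\cF(O)$ onto $\cF(O+x)$. There is an invariant unit vector $\Omega$, cyclic for $\bigcup_O\cF(O)$. We put $\omega=\langle\Omega,\,\cdot\,\Omega\rangle$.

\item[\small(F3)] A compact group $G$ is represented by unitaries $U(g)$ which fix $\Omega$ and commute with the translations, and $\beta_g={\rm Ad}\,U(g)$ preserves each $\cF(O)$. There is a central element $k\in G$ with $k^2=1$, and $F$ is called \emph{even} or \emph{odd} if $\beta_k(F)=F$ or $-F$. At spacelike separation, even fields commute with all fields and odd fields anticommute with each other.

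\item[\small(F4)] The local observable algebras are the fixed point algebras $\cA(O)=\cF(O)^G$, and $\fA$ is the $C^*$-algebra they generate. By Haag duality, an element of $\fA$ which commutes with all $\cA(O_1)$, $\overline{O_1}\subset O'$, belongs to $\cA(O)$.

\item[\small(F5)] To each charge $[\rho]$ belongs an irreducible unitary matrix representation $v$ of $G$, of some dimension $d$. A \emph{multiplet} for $[\rho]$ in $\cF(O)$ is a family $\psi_1,\dots,\psi_d\in\cF(O)$ with
\begin{equation}\label{mult}
 \beta_g(\psi_j)=\sum_i\psi_i\,v_{ij}(g),\qquad
 \psi_i^*\psi_j=\delta_{ij}1,\qquad \sum_j\psi_j\psi_j^*=1 .
\end{equation}
The algebra $\cF(O)$ is generated by $\cA(O)$ and the multiplets it contains. For each $O$, some representative $\rho$ of $[\rho]$ localized in $O$ is implemented by a multiplet in $\cF(O)$:
\begin{equation}\label{impl}
 \rho(A)=\sum_j\psi_jA\psi_j^*,\qquad A\in\fA .
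\end{equation}
\end{description}

Since $v(k)=\pm1$ by Schur's lemma, the multiplets of a given charge are all even or all odd.

Let $\rho,\rho'$ be representatives of charges, both localized in $O$. The spaces of \emph{global} and \emph{local} intertwiners are\footnote{In the wording of \cite[Sec.~4]{DMV} a local intertwiner is merely required to lie in $\fA$. The customary condition $T\in\cA(O)$ must be understood there, since otherwise every observable localized in $O'$ would be a local intertwiner from $\rho$ to itself.}
\begin{align*}
 \cI(\rho,\rho')&=\{T\in\fA: T\rho(A)=\rho'(A)T\ \text{for all }A\in\fA\},\\
 \cI(\rho,\rho')_O&=\{T\in\cA(O): T\rho(A)=\rho'(A)T\ \text{for all }A\in\cA(O)\}.
\end{align*}
Both endomorphisms act trivially in $O'$, so (F4) gives $\cI(\rho,\rho')\subset\cI(\rho,\rho')_O$. In particular, equivalent endomorphisms localized in $O$ are related by a unitary in $\cA(O)$. Multiplying the multiplet in \eqref{impl} by this unitary, we see that \emph{every} representative localized in $O$ is implemented by a multiplet in $\cF(O)$.

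We say that $f\in L^\infty(\bR^n)$ has \emph{spectrum in $\Vc$} if $\int fh=0$ for every Schwartz function $h$ whose Fourier transform $\int e^{ipx}h(x)\,dx$ has support disjoint from $\Vc$. Such functions form a weak-$*$ closed subspace. It contains $x\mapsto\langle\eta,\Usc(\lambda x)\xi\rangle$ for all $\eta,\xi\in\cH$ and $\lambda>0$. We use the textbook uniqueness theorem for boundary values of analytic functions \cite[Ch.~2, in particular Thm.~2-17]{SW}:

\begin{description}
\item[\small(U)] {\it If $f\in L^\infty(\bR^n)$ has spectrum in $\Vc$ and vanishes almost everywhere on a non-empty open set, then $f=0$.}
\end{description}

The second classical fact is that only scalars are localized at a point. It goes back to Wightman \cite{Wi}, and a proof is included in Appendix~A.

\begin{Lemma}\label{point}
Let $O\in\cK$ and let $Z(\lambda)\in\cF(\lambda O)$, $\lambda>0$, be a bounded family of even operators. Then every weak limit point of $Z(\lambda)$ as $\lambda\to0$ is a multiple of $1$.
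\end{Lemma}

\section{Preserved Charges and Their Two-Point Functions}

The scaling algebra $\uFF(O)$ consists of the bounded functions $\lambda\mapsto\uF_\lambda\in\cF(\lambda O)$, $\lambda>0$, with
\begin{equation}\label{cont}
 \lim_{x\to0}\ \sup_{\lambda>0}\|\alpha_{\lambda x}(\uF_\lambda)-\uF_\lambda\|=0,
\end{equation}
on which also the gauge group (and the Lorentz group, if it is a symmetry) acts norm continuously, uniformly in $\lambda$. A \emph{scaling limit state} is a state of the form $\omega_0(\uF)=\lim_\kappa\omega(\uF_{\lambda_\kappa})$ for a net $\lambda_\kappa\to0$.

\begin{Definition}[{\cite[Defs.~5.2 and 5.4]{DMV}}]\label{pres}
A \emph{scaled multiplet} for $[\rho]$ over $O_1\in\cK$ is a choice, for each $\lambda>0$, of a multiplet $\psi_1(\lambda),\dots,\psi_d(\lambda)$ for $[\rho]$ in $\cF(\lambda O_1)$. The charge $[\rho]$ is \emph{preserved} in $\omega_0$ if over each $O_1\in\cK$ there is a scaled multiplet with the following property. For every $j$, every double cone $O\supset\overline{O_1}$ and every $\epsilon>0$, there are $\uF,\uF'\in\uFF(O)$ such that
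\begin{equation}\label{approx}
 \limsup_\kappa\Big(\|(\psi_j(\lambda_\kappa)-\uF_{\lambda_\kappa})\Omega\|
 +\|(\psi_j(\lambda_\kappa)-\uF'_{\lambda_\kappa})^*\Omega\|\Big)<\epsilon .
\end{equation}
\end{Definition}

With a scaled multiplet we associate the unit vectors $\xi_\lambda=\psi_1(\lambda)\Omega$ and the rescaled two-point functions
\begin{equation}\label{twopoint}
 f_\lambda(x)=\omega\big(\psi_1(\lambda)^*\alpha_{\lambda x}(\psi_1(\lambda))\big)
 =\langle\xi_\lambda,\Usc(\lambda x)\xi_\lambda\rangle .
\end{equation}
They are bounded by $1$ and have spectrum in $\Vc$.

\begin{Lemma}\label{dense}
Let $[\rho]$ be preserved in some scaling limit state. Then over each $O_1\in\cK$ there is a scaled multiplet for which the set
\[
 D=\{x\in\bR^n:\ \limsup_{\lambda\to0}|f_\lambda(x)|>0\}
\]
is dense in $\bR^n$.
\end{Lemma}

\begin{proof}
Take the scaled multiplet of Def.~\ref{pres}. By \eqref{approx} there are an element $\uF$ of a scaling algebra and a sequence $\lambda_m\to0$ with $\|\xi_{\lambda_m}-\uF_{\lambda_m}\Omega\|<1/4$. By \eqref{cont} there is a neighbourhood $N$ of $0$ such that, for $x\in N$ and $\lambda=\lambda_m$,
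\[
 |f_\lambda(x)-1|\le\|(\Usc(\lambda x)-1)\xi_\lambda\|
 \le2\|\xi_\lambda-\uF_\lambda\Omega\|+\|\alpha_{\lambda x}(\uF_\lambda)-\uF_\lambda\|<3/4 .
\]
Hence a weak-$*$ limit point $f\in L^\infty(\bR^n)$ of the $f_{\lambda_m}$ is non-zero.

The function $f$ has spectrum in $\Vc$. If $D$ missed a non-empty open set, then $f_{\lambda_m}\to0$ pointwise on that set. By dominated convergence $f$ would vanish almost everywhere there, contradicting (U).
\end{proof}

\begin{Remark}
Lemma~6.1 of \cite{DMV} assumes less than preservance. It asks for a single scaled multiplet, over some $O_1$, and a compactly supported $h\ge0$ in $L^1(\bR^n)$ such that, in particular,
\[
 \lim_\kappa\Big\|\int h(x)\,\Usc(\lambda_\kappa x)\xi_{\lambda_\kappa}\,dx\Big\|>0 .
\]
This suffices for Lemma~\ref{dense}, and therefore for everything in Sec.~4. Indeed, the square of the norm is $\int\tilde hf_{\lambda_\kappa}$, where $\tilde h(x)=\int h(y)h(x+y)\,dy$. So some sequence $f_{\lambda_m}$, $\lambda_m\to0$, has a non-zero weak-$*$ limit point, and the second paragraph of the proof applies. For any other double cone $O_2$, choose $s>0$ and $a$ with $sO_1+a\subset O_2$. Then $\alpha_{\lambda a}(\psi_j(s\lambda))$ is a scaled multiplet over $O_2$ with two-point functions $f_{s\lambda}(x/s)$, so the corresponding set is $sD$, which is dense.
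\end{Remark}

\section{From Local to Global Intertwiners}

The main step concerns one charge at a time.

\begin{Lemma}\label{touch}
Let $O,\hat O\in\cK$ have intersecting closures, and let $[\rho]$ be preserved in some scaling limit state. Then every multiplet $\psi_1,\dots,\psi_d$ for $[\rho]$ in $\cF(O)$ is contained in the von Neumann algebra
\[
 \cB=\cA(O)\vee\cF(\hat O).
\]
\end{Lemma}

\begin{proof}
After a translation, both closures contain $0$. By convexity, $\lambda O\subset O$ and $\lambda\hat O\subset\hat O$ for $0<\lambda\le1$. Choose a double cone $O_1\subset O$ so small that $O_1+x\subset\hat O$ for all $x$ in some non-empty open set. Lemma~\ref{dense} gives a scaled multiplet $\psi_j(\lambda)$ over $O_1$ and a point $x$ of this set such that $f_\lambda(x)$ does not tend to $0$ as $\lambda\to0$. For $\lambda\le1$ put
\[
 A(\lambda)=\sum_j\psi_j\psi_j(\lambda)^*,\qquad
 F(\lambda)=\alpha_{\lambda x}(\psi_1(\lambda)).
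\]
The operator $A(\lambda)\in\cF(O)$ is gauge invariant by \eqref{mult}, so it lies in $\cA(O)$. Also $F(\lambda)\in\cF(\hat O)$. Therefore
\begin{equation}\label{key}
 \cB\ni A(\lambda)F(\lambda)=\sum_j\psi_jZ_j(\lambda),\qquad
 Z_j(\lambda):=\psi_j(\lambda)^*F(\lambda).
\end{equation}

The $Z_j(\lambda)$ are even contractions in $\cF(\lambda O_2)$, where $O_2$ is any double cone containing $O_1\cup(O_1+x)$, and $\omega(Z_1(\lambda))=f_\lambda(x)$. By weak compactness there is a net $\lambda\to0$ along which all $Z_j(\lambda)$ converge weakly while $|f_\lambda(x)|$ stays bounded away from $0$. By Lemma~\ref{point} the limits are scalars $c_j$, and $c_1\ne0$. Passing to the limit in \eqref{key} gives
\[
 0\ne\sum_jc_j\psi_j\in\cB .
\]
Since $\cB$ is invariant under $G$, and $G$ acts irreducibly on the linear span of the $\psi_j$, the whole span lies in $\cB$.
\end{proof}

\begin{Theorem}[{\cite[Sec.~6]{DMV}}]\label{main}
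Suppose that each charge is preserved in some scaling limit state, which may depend on the charge. Let $O\in\cK$.
\begin{itemize}
\item[(i)] $\cA(O)'\cap\cF(O)=\cF(O)'\cap\cF(O)$.
\item[(ii)] If $\cF(O)$ is a factor, then $\cI(\rho,\rho')_O=\cI(\rho,\rho')$ for all representatives $\rho,\rho'$ of charges which are localized in $O$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) The inclusion $\supset$ is clear. In suitable inertial coordinates, $O=\{|x^0|+|\boldsymbol x|<R\}$. Let $\hat O$ be its translate by $2R$ along a spatial axis. Then $\hat O$ is spacelike to $O$ and the closures intersect. By Lemma~\ref{touch} and (F5),
\begin{equation}\label{incl}
 \cF(O)\subset\cA(O)\vee\cF(\hat O).
\end{equation}
Let $X\in\cA(O)'\cap\cF(O)$. This algebra is invariant under $\beta_k$, so we may assume that $X$ is even or odd.

If $X$ is even, it commutes with $\cA(O)$ and with $\cF(\hat O)$. By \eqref{incl} it commutes with $\cF(O)$.

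If $X$ is odd, then $XF=\beta_k(F)X$ for $F\in\cF(\hat O)$, so $U(k)X$ commutes with $\cF(\hat O)$. It also commutes with $\cA(O)$. By \eqref{incl} it commutes with the odd operator $X^*\in\cF(O)$. This says $XX^*=-X^*X$, whence $X=0$.

\smallskip
(ii) The inclusion $\supset$ was noted in Sec.~2. Let $T\in\cI(\rho,\rho')_O$, and let $\psi_j$ and $\psi'_i$ be multiplets in $\cF(O)$ implementing $\rho$ and $\rho'$. For $A\in\cA(O)$,
\[
 \psi_i'^*T\psi_j\,A=\psi_i'^*T\rho(A)\psi_j=\psi_i'^*\rho'(A)T\psi_j=A\,\psi_i'^*T\psi_j .
\]
By (i) and factoriality, $\psi_i'^*T\psi_j$ is a scalar $t_{ij}$. Thus $T=\sum_{i,j}t_{ij}\psi'_i\psi_j^*$, and for every $A\in\fA$,
\[
 T\rho(A)=\sum_{i,j}t_{ij}\,\psi'_iA\psi_j^*=\rho'(A)T. \qedhere
\]
\end{proof}

\begin{Remark}
The conclusion of \cite[Lemma~6.1]{DMV}, for a single charge, is recovered as well. Let $\psi_j\in\cF(O)$ be a multiplet to which Lemma~\ref{touch} applies, and let $X\in\cA(O)'\cap\cF(O)$ have even and odd parts $X_\pm$. As in (i), $X_+$ and $U(k)X_-$ commute with the $\psi_j$. Hence $\psi_jX=X\psi_j$ for an even multiplet and $\psi_jX=\beta_k(X)\psi_j$ for an odd one. For unitary $X$ this gives $\psi_i^*X^*\psi_jX=\delta_{ij}1$ and $\psi_i^*\beta_k(X^*)\psi_jX=\delta_{ij}1$, respectively. The lemma in question asserts the vacuum expectation values of these identities.
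\end{Remark}

\section*{Concluding Remarks}

Because Lemma~\ref{touch} is a statement about an algebra, the hypothesis of Thm.~\ref{main} can be relaxed further: \emph{it is enough that the representations $v$ of the preserved charges separate the points of $G$.} For $G=SU(N)$, say, only the fundamental charge has to be preserved.

To see this, recall that every irreducible representation of $G$ belongs to a charge \cite{DR90}. Consider those whose multiplets in $\cF(O)$ lie in $\cB$. They are closed under conjugation: if $\bar\psi_j\in\cF(O)$ is a multiplet transforming under $\bar v$, then $\bar\psi_j=\psi_j^*\sum_i\psi_i\bar\psi_i$, and the sum is in $\cA(O)$. They are also closed under taking irreducible components of tensor products. Indeed, if $\chi_m\in\cF(O)$ is a multiplet for a component of $v\otimes v'$, the span of the products $\psi_i\psi'_j$ contains operators $\phi_m$ which transform like the $\chi_m$ and satisfy $\phi_l^*\phi_m=\delta_{lm}1$. Then $\chi_m=(\sum_l\chi_l\phi_l^*)\phi_m$, and again the sum is in $\cA(O)$. By the Stone--Weierstrass theorem and Schur orthogonality, a point-separating family with these closure properties contains all irreducible representations. So \eqref{incl} holds, and with it the theorem.

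\appendix

\section{Operators localized at a point}

The following argument is a standard one.

\begin{proof}[Proof of Lemma~\ref{point}]
A weak limit point $Z$ is even, and it lies in $\cF(O_0)$ for every double cone $O_0\ni0$. So $\alpha_x(Z)$ commutes with $Z^*$ for spacelike $x$, and by continuity also for lightlike $x$. For a future-directed lightlike vector $\ell$ and $t\in\bR$, this gives
\[
 \langle Z\Omega,\Usc(t\ell)Z\Omega\rangle=\langle Z^*\Omega,\Usc(-t\ell)Z^*\Omega\rangle .
\]
By the spectrum condition, the two sides are Fourier transforms of measures on $[0,\infty)$ and $(-\infty,0]$, respectively. Both measures are thus concentrated at $0$, so $\Usc(t\ell)Z\Omega=Z\Omega$. As the vectors $\ell$ span $\bR^n$, the vector $Z\Omega$ is translation invariant.

For a local field $F$ it follows that
\[
 [Z,\alpha_x(F)]\Omega=Z\Usc(x)F\Omega-\Usc(x)FZ\Omega .
\]
The scalar product of this with any vector is a continuous function of $x$ with spectrum in $\Vc$. By locality it vanishes on a non-empty open set, so by (U) it vanishes at $x=0$. Thus $ZF\Omega=FZ\Omega$ for all local $F$. For local $F,F'$ we get $ZFF'\Omega=FF'Z\Omega=FZF'\Omega$. Since $\Omega$ is cyclic, $Z$ commutes with all local fields, and (F1) shows that it is a scalar.
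\end{proof}

\section{Conjugate charges}

Theorem~5.8 of \cite{DMV} can also be read off directly from Def.~\ref{pres}. We use the same modular conjugation as \cite{DMV}, but apply it to the approximating functions too. This makes the characterization of preservance by smearing \cite[Lemma~5.3]{DMV} unnecessary.

Assume, as in that theorem, Lorentz covariance and geometric modular action. Let $J$ be the modular conjugation of $(\cF(W),\Omega)$ for a wedge $W$ with $0$ in its edge, and let $r$ be the (linear) reflection about the edge. The assumption includes the relations
\[
 J\Usc(x)J=\Usc(rx),\qquad J\cF(O)J=V\cF(rO)V^*,\qquad V=\frac{1+iU(k)}{1+i},
\]
and the corresponding reflection formula for Lorentz transformations.

\begin{Proposition}
Under these assumptions, a charge is preserved in $\omega_0$ if and only if its conjugate is.
\end{Proposition}

\begin{proof}
Each $U(g)$ fixes $\Omega$ and normalizes $\cF(W)$, so it commutes with $J$. Hence $\theta={\rm Ad}(V^*J)$ is an antilinear $*$-automorphism with
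\[
 \theta(\cF(O))=\cF(rO),\quad \theta\beta_g=\beta_g\theta,\quad
 \theta\alpha_x=\alpha_{rx}\theta,\quad \|\theta(B)\Omega\|=\|B\Omega\| ,
\]
and it normalizes the Lorentz action. Applied pointwise in $\lambda$, it maps $\uFF(O)$ onto $\uFF(rO)$. It takes a scaled multiplet over $O_1$ transforming under $v$ to one over $rO_1$ transforming under $\bar v$. Up to a change of basis, $\bar v$ is the representation of the conjugate charge \cite{DR90}. Applying $\theta$ to $\psi_j(\lambda)$, $\uF$ and $\uF'$ leaves the norms in \eqref{approx} unchanged, so the conjugate of a preserved charge is preserved. The converse follows by symmetry.
\end{proof}

\end{document}
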